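# Condensation in ideal and interacting Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fermi condensate consists of the particles that fill all the levels below the lowest hole. I find the limit law of the condensate fraction in the canonical ensemble, for ideal gases and for Hubbard gases on $M$ sites in any dimension. In an ideal gas with density of states proportional to $\epsilon^s$ the fraction is $(1-T/T_c)_+^{s+1}$, so the first order transition suggested for one dimension does not occur. At coupling $U=u/\sqrt M$ the fraction remains random, with an explicit law. At or below half filling this scale of the coupling is sharp. The probability of a condensate is at most $\exp(-cU^2M/W^2)$ at every temperature, where $W$ is the bandwidth plus $|U|$. In every eigenstate it is at most $CW/(|U|\sqrt M)$. Both bounds hold for any strength and either sign of the interaction.

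PACS numbers: 05.30.Fk, 05.30.Ch, 71.10.Fd

## 1. Introduction

Ultracold fermions can be held in optical lattices with a tunable on-site interaction [1], but lowering their entropy remains difficult. Anghel [2] pointed out that a degenerate Fermi gas may contain a completely filled core, which could be isolated by evaporating the rest. Order the single particle states by energy, and let $N_0$ be the number of occupied states that precede the first empty one. When $N_0$ is a finite fraction of the particle number $N$, these particles form a *Fermi condensate*.

Ref. [2] treats ideal gases with density of states (DOS) proportional to $\epsilon^s$ and locates the maxima of the grandcanonical distribution of $N_0$. For $s<0$, which includes the one-dimensional box, there can be two maxima. This was read as a sign of a first order transition in the canonical ensemble. For $s=0$ the fluctuations of $N_0$ were analyzed in Refs. [3, 4], through a mapping to a Bose gas whose condensation temperature is of order $\mu/\log N$ [5], with $\mu$ the Fermi energy. A condensate also appears in an interacting model with exclusion statistics [6].

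To my knowledge, the law of $N_0$ has not been found for any interaction that scatters particles between levels. The closest results concern mean occupation numbers. These are known in second order perturbation theory [7], and rigorously for certain trial or low energy states [8, 9]. For the Hubbard model, Lapa [10] bounded their deviation from the ideal values from above. Mean values do not determine the probability that a macroscopic set of levels contains no hole.

One can also show that particular states, such as code states or states with short-range correlations, are far from every eigenstate of a local Hamiltonian [11, 12]. The states with a condensate, however, span a subspace that is in general exponentially large and whose vectors need not have decaying correlations.

In this paper I determine when the condensate exists and how it is distributed. The proofs borrow the positive commutator idea of Mourre [13], the pair operators of Yang [14], the IMS localization formula [15], and a characterization of Poisson laws in the spirit of Chen [16]. All the estimates needed are derived below.

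## 2. Condensation

I set $k_{\rm B}=1$ and $\beta=1/T$. Consider spin-½ fermions on a periodic $d$-dimensional lattice of $M=L^d$ sites, with
$$H=K+UV,\qquad K=\sum_{k,\sigma}\epsilon_k n_{k\sigma},\qquad V=\sum_x n_{x\uparrow}n_{x\downarrow},\tag{1}$$
where $a^*_{k\sigma}=M^{-1/2}\sum_x e^{ikx}a^*_{x\sigma}$.

The dispersion $\epsilon$ is a continuous function on the Brillouin zone, with minimum $0$, maximum $w$, and level sets of measure zero. Let $\Sigma(\xi)$ be the fraction of the zone where $\epsilon\le\xi$. It is continuous and strictly increasing on $[0,w]$. Examples are nearest neighbour hopping and $\epsilon_k=|k|^{d/(s+1)}$. The latter gives the DOS of Ref. [2] below a cutoff, for any $s>-1$.

The $n_{k\sigma}$ commute, so they have a joint distribution in every state. Let $\epsilon_0$ be the energy of the lowest empty mode. I take $L\to\infty$ with
$$N/2M\to\Sigma(\mu),\qquad 0<\mu<w .$$
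Then $N_0/N-\Sigma(\epsilon_0)/\Sigma(\mu)\to0$ uniformly over configurations, so it suffices to study $\epsilon_0$.

For a set $A$ of momenta, let
$$\nu=\sum_{k\in A,\sigma}(1-n_{k\sigma})$$
be the number of holes in $A$, and let $P$ be the projector on $\nu=0$. If $A=\{k:\epsilon_k\le\xi\}$, then $\langle P\rangle=\mathbb P(\epsilon_0>\xi)$.

For $0<\xi<\mu$ define
$$I(\xi)=\int\frac{dk\,dp\,dq}{\Delta^2},\qquad \Delta=\epsilon_{k+q}+\epsilon_{p-q}-\epsilon_k-\epsilon_p .\tag{2}$$
Each measure is normalized to one on the zone. The domain is
$$\epsilon_k,\epsilon_p<\mu<\epsilon_{k+q},\epsilon_{p-q},\qquad \min(\epsilon_k,\epsilon_p)\le\xi .$$
On it $\Delta\ge\mu-\xi$, so $I$ is finite and continuous, and $I(0+)=0$.

**Theorem 1.** *Let $|U|\sqrt M\to u<\infty$ and $T\log M\to\theta\in[0,\infty]$. In the canonical ensemble,*
$$\mathbb P(\epsilon_0>\xi)\longrightarrow\begin{cases}e^{-u^2I(\xi)},&0<\xi<\mu-\theta,\\ 0,&\xi>\max(\mu-\theta,0).\end{cases}\tag{3}$$

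**Theorem 2.** *Let the $\epsilon_k$ be arbitrary real numbers with $|\epsilon_k|\le w$. Let $U\ne0$, $W=w+|U|$ and $N\le M$, and let $A$ be any set of at least $\kappa M$ momenta, $\kappa>0$. There are $c,C>0$, depending only on $\kappa$, such that:*

*(a) in the canonical ensemble, at every temperature,*
$$\langle P\rangle\le\exp(-cU^2M/W^2);\tag{4}$$

*(b) in every $N$-particle state that commutes with $H$, in particular in every eigenstate and every microcanonical ensemble,*
$$\langle P\rangle\le \frac{CW}{|U|\sqrt M}.\tag{5}$$

The theorems together give a complete criterion at or below half filling.

**Corollary.** *Let $N\le M$, $|U|\sqrt M\to u\in[0,\infty]$ and $T\log M\to\theta\in[0,\infty]$. If $u<\infty$ and $\theta<\mu$, the canonical condensate fraction converges in law to a strictly positive random variable. In all other cases it tends to zero in probability.*

The case $T=0$ is understood as the limit $T\to0$ at fixed $L$. It follows from the results for $T>0$, so the proofs assume $T>0$.

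For a state $\rho$ I write $\|O\|_\rho=\|O\rho^{1/2}\|_2$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Thus $\|OO'\|_\rho\le\|O\|\,\|O'\|_\rho$. For a family of operators I write $[\![O]\!]^2=\sum_x\|O_x\|_\rho^2$.

If $a^\#_\sigma(f)$ creates or annihilates the orbital $f$, then
$$\|[V,a^\#_\sigma(f)]\|\le\|f\|,\qquad \|[K,a^\#_\sigma(f)]\|\le w\|f\|.\tag{6}$$
For the first bound, note that $[V,a^*_\uparrow(f)]=\sum_xf(x)n_{x\downarrow}a^*_{x\uparrow}$ and diagonalize the $n_{x\downarrow}$ (compare Lemma 1 of Ref. [10]).

I now consider three cases: (1) the ideal gas, (2) coupling of order $M^{-1/2}$, and (3) stronger coupling.

### Case (1): the ideal gas

Here no lattice is needed. Suppose that the number of levels below $\xi$, divided by $N$, tends to $(\xi/\mu)^{s+1}$ and is bounded by $C(1+\xi)^{s+1}$. This covers boxes and harmonic traps, with energies scaled so that $\mu$ is fixed.

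**Proposition.** *If $T\log N\to\theta\in[0,\infty]$, then in the canonical ensemble, in probability,*
$$N_0/N\to(1-\theta/\mu)_+^{s+1}.\tag{7}$$

*Proof.* Moving a particle from level $k$ to an empty level $l$ multiplies the weight of a configuration by $e^{\beta(\epsilon_k-\epsilon_l)}$.

Let $\xi<\mu-\theta$, and choose $\delta>0$ with $\mu-\xi-\delta>\theta$. Every configuration has at least $cN$ particles above $\mu-\delta$. For $\epsilon_k\le\xi$ and large $N$, therefore,
$$cN\,\mathbb P(n_k=0)\le\sum_{\epsilon_l>\mu-\delta}\mathbb P(n_k=0,\,n_l=1)\le\sum_{\epsilon_l>\mu-\delta}e^{\beta(\xi-\epsilon_l)}\le CNe^{-\beta(\mu-\xi-\delta)}.$$
Hence $\mathbb P(n_k=0)=o(1/N)$, and summing over $k$ gives $\mathbb P(\epsilon_0\le\xi)\to0$.

Now let $\max(\mu-\theta,0)<\xi<\mu$, and choose a small $\delta>0$ with $\mu-\xi+2\delta<\theta$. Let $A'$ be the set of levels in $[\xi-\delta,\xi]$ and $B$ the set of levels in $(\xi,\mu+\delta]$. A configuration with $\epsilon_0>\xi$ has at least $cN$ holes in $B$, so it admits at least $c'N^2$ moves from $A'$ to $B$. Each move multiplies the weight by at least
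$$r=e^{-\beta(\mu-\xi+2\delta)}\ge N^{-1+c''}.$$
Each resulting configuration has exactly one hole at or below $\xi$, so it arises from at most $N$ moves. Thus $c'N^2r\,\mathbb P(\epsilon_0>\xi)\le N$, and the probability tends to zero.

Finally, $\epsilon_0>\xi>\mu$ is impossible for large $N$. ∎

So $T_c=\mu/\log N$ for every $s$, which for $s=0$ is the scale found in Refs. [3, 5]. The limit (7) is deterministic and continuous, and it vanishes along every sequence with $T/T_c\to1$. The two maxima found for $s<0$ therefore produce neither a jump of the condensate fraction nor a coexistence of two fractions.

### Case (2): coupling of order $M^{-1/2}$

I prove Theorem 1. Let $A=\{k:\epsilon_k\le\xi\}$, and let $\rho$ be the canonical state, with energies $E_j$ and weights $\rho_j$. Constants are independent of $L$.

**Thermal holes.** I begin with the second line of (3). For $\xi>\mu$ there are too few particles to fill $A$. By monotonicity it remains to treat $\max(\mu-\theta,0)<\xi<\mu$. Choose $\delta$, $A'$, $B$ and $r$ as in Case (1), counting modes with their spin, and put $\Psi=\rho^{1/2}$.

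For a number conserving operator $O$ and $\omega\le0$,
$$\|O\Psi-e^{\beta\omega/2}\Psi O\|_2\le\beta\,\|[H,O]-\omega O\|.\tag{8}$$
To see this, apply $|x-y|^2\le(x^2+y^2)\log^2(x/y)$ to each matrix element $O_{jj'}$, with $x=\rho_{j'}^{1/2}$ and $y=e^{\beta\omega/2}\rho_j^{1/2}$.

Take $O=a_k^*a_l$ with $k\in A'$ and $l\in B$, and take $\omega=\epsilon_k-\epsilon_l$. By (6), the right side of (8) is at most $2\beta|U|$.

The operator $OO^*=n_k(1-n_l)$ is a projector, so $\|P\Psi O\|_2=\|P\Psi OO^*\|_2$. Applying (8) to $OO^*$ with $\omega=0$ moves it through $\Psi$ with an error of at most $4\beta|U|$. Since $Pn_k=P$,
$$\sqrt r\,\|P(1-n_l)\Psi\|_2\le\|PO\Psi\|_2+6\beta|U|.$$

Square this and sum over $k$ and $l$. On the left, $|A'|\ge cM$ and $P\sum_{l\in B}(1-n_l)\ge cMP$. On the right, $O^*PO=n_l\,a_kPa_k^*$ and $\sum_ka_kPa_k^*\le1$. This gives
$$\langle P\rangle\le C\,\frac{1+\beta^2U^2M}{rM}.$$
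The bound tends to zero because $r\ge M^{-1+c}$, $\beta=O(\log M)$ and $U^2M=O(1)$.

**Holes created by the interaction.** Now let $0<\xi<\mu-\theta$, so that $T\to0$. Fix $\delta>0$ with $\mu-\xi-2\delta>\theta$.

*Step 1: there are few excitations.* Let $F=\{k:\epsilon_k\le\mu\}$. Put $q_{k\sigma}=1-n_{k\sigma}$ for $k\in F$, and $q_{k\sigma}=n_{k\sigma}$ otherwise, and let $Q=\sum q_{k\sigma}$. Up to a constant,
$$K-\mu N=\sum|\epsilon_k-\mu|\,q_{k\sigma}.$$
Some $N$-particle Slater determinant has $Q=o(M)$. Use it in the Gibbs variational principle, together with $\|UV\|\le|U|M$ and the entropy bound $2M\log2$. This gives $\sum|\epsilon_k-\mu|\langle q_{k\sigma}\rangle=o(M)$. Since $\Sigma$ is continuous,
$$\langle Q\rangle=o(M).\tag{9}$$

*Step 2: the cost of adding a particle.* In the canonical state of $N+1$ particles, counting shows that some mode $l$ with $\epsilon_l\ge\mu-\delta/2$ has $\langle n_l\rangle\ge c$. In that state, Jensen's inequality gives
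$$\frac{Z_N}{Z_{N+1}}\ge\frac{\operatorname{Tr}_{N+1}(a_l^*e^{-\beta H}a_l)}{Z_{N+1}}\ge\langle n_l\rangle\exp\frac{\beta\langle a_l^*[a_l,H]\rangle}{\langle n_l\rangle}\ge c\,e^{\beta(\epsilon_l-|U|/c)},$$
where the last step uses (6). Thus, for large $L$,
$$Z_{N+1}/Z_N\le e^{-\beta(\mu-\delta)}.\tag{10}$$

*Step 3: the amplitude of a hole.* The map $\mathcal L=[H,\cdot\,]$ multiplies $O_{jj'}$ by $E_j-E_{j'}$, and $e^{it\mathcal L}$ preserves $\|\cdot\|_\rho$. Define
$$\zeta_x(t)=e^{itK}a^*_{x\uparrow}n_{x\downarrow}e^{-itK},\qquad D_k^*(t)=M^{-1/2}\sum_xe^{ikx}\zeta_x(t).$$
Then $(\mathcal L-\epsilon_k)a^*_{k\uparrow}=UD_k^*(0)$.

Choose a smooth $\varphi$ that vanishes for $\omega\le\delta/2$, equals $1/\omega$ for $\omega\ge\delta$, and satisfies $0\le\omega\varphi(\omega)\le1$. Since $\varphi,\varphi',\varphi''\in L^2$,
$$\varphi(\omega)=\int\hat\varphi(t)e^{it\omega}dt,\qquad\int(1+|t|)\,|\hat\varphi(t)|\,dt<\infty .$$

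For $k\in A$ consider $a^*_{k\uparrow}-U\varphi(\mathcal L-\epsilon_k)D^*_k(0)$. Its matrix elements are bounded by those of $a^*_{k\uparrow}$, and they vanish unless $E_j-E_{j'}\le\xi+\delta$. For the surviving elements $\rho_{j'}\le e^{\beta(\xi+\delta)}e^{-\beta E_j}/Z_N$. By (10),
$$\|a^*_{k\uparrow}-U\varphi(\mathcal L-\epsilon_k)D^*_k(0)\|_\rho^2\le e^{\beta(\xi+\delta)}\frac{Z_{N+1}}{Z_N}=o(1/M).\tag{11}$$

By (6), $\|[V,\zeta_x(t)]\|\le3$ for all $t$. Duhamel's formula and Parseval's identity then give
$$[\![e^{it\mathcal L}D^*(0)-D^*(t)]\!]\le3|U||t|\sqrt M.\tag{12}$$

Split $e^{itK}a_{x\sigma}e^{-itK}=c_{x\sigma}+h^*_{x\sigma}$ into the parts with momenta outside and inside $F$. At every $t$ one has $\sum_{x,\sigma}(c^*_{x\sigma}c_{x\sigma}+h^*_{x\sigma}h_{x\sigma})=Q$. Normal ordering gives
$$\zeta_x(t)=c^*_{x\uparrow}c^*_{x\downarrow}h^*_{x\downarrow}+\frac{|F|}{M}c^*_{x\uparrow}+R_x .$$
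Each term of $R_x$ is a bounded operator with a $c_{x\sigma}$ or an $h_{x\sigma}$ on its right, so $[\![R]\!]^2\le C\langle Q\rangle$. The term linear in $c^*_{x\uparrow}$ has no Fourier component in $A$.

The cubic term contributes
$$\Phi_k^*=\int dt\,\hat\varphi(t)e^{-it\epsilon_k}M^{-1/2}\sum_xe^{ikx}c^*_{x\uparrow}c^*_{x\downarrow}h^*_{x\downarrow}=\frac1M\sum_{p,q}\frac{a^*_{k+q\uparrow}a^*_{p-q\downarrow}a_{p\downarrow}}{\Delta}.\tag{13}$$
The last sum is over $p\in F$ and $k+q,\,p-q\notin F$. There $\Delta>\delta$, so $\varphi(\Delta)=1/\Delta$.

Combining (9), (11) and (12) by Minkowski's inequality,
$$\Big(\sum_{k\in A}\|a^*_{k\uparrow}-U\Phi^*_k\|_\rho^2\Big)^{1/2}\le o(1)+CU^2\sqrt M+C|U|\sqrt{\langle Q\rangle}\longrightarrow0.\tag{14}$$

*Step 4: normal ordering.* For $\lambda\ge0$,
$$e^{-\lambda\nu/2}\Phi_k^*=\Phi^*_{k,\lambda}e^{-\lambda\nu/2},$$
where $\Phi^*_{k,\lambda}$ is (13) with an extra factor $e^{-\lambda/2}$ in the terms with $p\in A$. I claim that
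$$\sum_{k\in A}\Phi_{k,\lambda}\Phi^*_{k,\lambda}=\frac1{M^2}\sum_{k\in A}\sum_{p,q}\frac{e^{-\lambda1_A(p)}}{\Delta^2}+R',\qquad-CQ\le R'\le CQ.\tag{15}$$

Insert the time integral (13) for both factors, fix the two times, and normal order with respect to the Fermi sea. The operators $c_\uparrow$, $c_\downarrow$, $h_\downarrow$ belong to three different species, so there are eight terms. The fully contracted term gives the constant in (15).

Each of the other seven has the form $\pm\sum_{x,y}\mathsf k(x-y)X_y'^*X_x$. Here $X_x$ and $X'_y$ are nonempty products of annihilators of norm at most one, so
$$\sum_xX_x^*X_x\le Q,\qquad\sum_yX_y'^*X'_y\le Q .$$
The kernel $\mathsf k$ is the pointwise product of the contractions and of the kernel produced by the sum over $k$. Each factor has a Fourier multiplier bounded by one. The multiplier of the product is a normalized convolution of these, so it too is bounded by one. By Cauchy–Schwarz, the expectation of each of the seven terms is bounded by that of $Q$. Integrating against $|\hat\varphi(t)\hat\varphi(t')|$ proves (15).

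*Step 5: the generating function.* Let $z(\lambda)=\langle e^{-\lambda\nu}\rangle$. By spin symmetry,
$$z'(\lambda)=-2e^{-\lambda}\sum_{k\in A}\|e^{-\lambda\nu/2}a^*_{k\uparrow}\|_\rho^2 .$$
Use (14) to replace $a^*_{k\uparrow}$ by $U\Phi_k^*$, and then use (15). Since $Q$ commutes with $\nu$, the remainder contributes $O(U^2\langle Q\rangle)=o(1)$. The Riemann sums converge, because their summands are bounded and almost everywhere continuous. Hence, uniformly in $\lambda$,
$$z'=-2u^2\big(I_1e^{-\lambda}+I_2e^{-2\lambda}\big)z+o(1).$$
Here $I_1$ is the part of (2) with $\epsilon_k\le\xi<\epsilon_p$, and $I_2$ is the part with $\epsilon_k,\epsilon_p\le\xi$. By symmetry, $I(\xi)=2I_1+I_2$.

Since $z(0)=1$,
$$z(\lambda)\to\exp\big[-2u^2I_1(1-e^{-\lambda})-u^2I_2(1-e^{-2\lambda})\big].\tag{16}$$
Finally, $0\le z(\lambda)-\langle P\rangle\le e^{-\lambda}$. Letting $\lambda\to\infty$ proves Theorem 1. ∎

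Equation (16) says that the holes below $\xi$ arrive singly and in pairs, as two independent Poisson counts. For $0<\theta<\mu$, the limit law of $\epsilon_0$ has an atom of mass $e^{-u^2I(\mu-\theta)}$ at the ideal gas value $\mu-\theta$. The remaining mass is spread continuously below it.

For $\theta<\infty$ the same law holds in the grandcanonical ensemble at chemical potential $\mu$. Indeed, the argument of Step 1 again gives (9), so that ensemble is a mixture of canonical ones with $N/2M\to\Sigma(\mu)$ in probability.

### Case (3): stronger coupling

I prove Theorem 2. Constants now depend only on $\kappa$. The idea is that the interaction drives the hole number upward in any state with too few holes. Let $\nu_\uparrow$ be the spin-up part of $\nu$, and define
$$G=[V,\nu_\uparrow],\qquad J=i\,\mathrm{sgn}(U)\,G,\qquad\Gamma=i[H,J],\qquad m=\Big(\frac{\kappa^8U}{14W}\Big)^2M .$$
The operators $J$ and $\Gamma$ are self-adjoint and conserve $N$. Let $P_n$ be the projector on $\nu=n$.

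**Lemma.** *(i) In every state with $N\le M$,*
$$\langle\Gamma\rangle\ge14W\sqrt M\,\big(2\sqrt m-\sqrt{\langle\nu\rangle}\big).\tag{17}$$

*(ii) $\|[J,\Gamma]\|\le CWM$.*

*(iii) The blocks $P_{n'}JP_n$ and $P_{n'}VP_n$ vanish for $|n-n'|>2$. Their norms are at most $2\sqrt M(\sqrt n+\sqrt{n'})$, provided in the case of $V$ that $n\ne n'$.*

*Proof.* (i) Let $\Pi$ be the one-particle projector on the momenta in $A$, and put $b^*_{x\sigma}=\sum_y\Pi_{yx}a^*_{y\sigma}$. Then $\nu=\sum_{x,\sigma}b_{x\sigma}b^*_{x\sigma}$. Define
$$D_x^*=[V,b^*_{x\uparrow}]=\sum_y\Pi_{yx}n_{y\downarrow}a^*_{y\uparrow},\qquad Y=\sum_xD_xb^*_{x\uparrow}=\sum_yn_{y\downarrow}a_{y\uparrow}b^*_{y\uparrow}.$$
Then $G=Y^*-Y$ and $\Gamma=2\,\mathrm{sgn}(U)\operatorname{Re}[H,Y]$. Because $n_{y\downarrow}^2=n_{y\downarrow}$,
$$[V,Y]=\sum_xD_xD_x^*-Y .$$

Cauchy–Schwarz and (6) give
$$|\langle Y\rangle|\le\sqrt{M\langle\nu\rangle},\qquad|\langle[K,Y]\rangle|\le4w\sqrt{M\langle\nu\rangle}.$$
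The second bound also uses $\sum_y\|[K,b^*_{y\uparrow}]\|_\rho^2\le w^2\langle\nu\rangle$. Therefore
$$\langle\Gamma\rangle\ge2|U|\,[\![D^*]\!]^2-(2|U|+8w)\sqrt{M\langle\nu\rangle}.\tag{18}$$

To bound $[\![D^*]\!]$ from below, I use the chain of identities
$$\eta_x^*:=\{D_x^*,b^*_{x\downarrow}\}=\sum_y\Pi_{yx}^2\,a^*_{y\uparrow}a^*_{y\downarrow},$$
$$\alpha_x:=[\eta_x,b^*_{x\uparrow}]=\sum_y|\Pi_{yx}|^2\,\overline{\Pi_{yx}}\,a_{y\downarrow},$$
$$\gamma:=\{\alpha_x,b^*_{x\downarrow}\}=\sum_y|\Pi_{yx}|^4\ge\kappa^4 .$$
The operators $b_{x\sigma}$, $D_x$, $\eta_x$ and $\alpha_x$ all have norm at most one. The three identities therefore imply
$$[\![\eta^*]\!]\le[\![D^*]\!]+\sqrt{\langle\nu\rangle},\qquad[\![\alpha]\!]\le[\![\eta]\!]+\sqrt{\langle\nu\rangle},\qquad\gamma\sqrt M\le[\![\alpha]\!]+\sqrt{\langle\nu\rangle}.$$

By translation invariance,
$$\sum_x[\eta_x,\eta_x^*]=\gamma(M-N)\ge0,$$
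so $[\![\eta]\!]\le[\![\eta^*]\!]$. It follows that $[\![D^*]\!]\ge\kappa^4\sqrt M-3\sqrt{\langle\nu\rangle}$, and hence
$$[\![D^*]\!]^2\ge\kappa^8M-6\sqrt{M\langle\nu\rangle}.$$
Inserting this in (18) gives (17).

(ii) At fixed $n_{x\downarrow}$, the operator $G$ is a one-body operator for spin up, with matrix $[\Pi,\operatorname{diag}(n_{x\downarrow})]$. Its first and second commutators with $a^\#_\uparrow(f)$ thus have norm at most $C\|f\|$.

For spin down, write $G=\sum_yn_{y\downarrow}g_y$ with $g_y=b_{y\uparrow}a^*_{y\uparrow}-a_{y\uparrow}b^*_{y\uparrow}$. Then $[G,a_{y\downarrow}]=-g_ya_{y\downarrow}$, and the spin-up bounds control $[G,g_y]$. So the first two commutators of $G$ with every $a^\#_{x\sigma}$ are bounded by $C$.

The Leibniz rule now gives $\|[G,[G,V]]\|\le CM$. For $K=\sum t_{xy}a^*_{x\sigma}a_{y\sigma}$, where $\|t\|\le w$, combine the Leibniz rule with
$$\Big\|\sum_{x,y} t_{xy}X_x^*X'_y\Big\|\le wM\max_x\|X_x\|\max_y\|X'_y\| .$$
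This gives $\|[G,[G,K]]\|\le CwM$.

(iii) The operator $V$ changes $\nu$ by at most two, and so does $G$. Cauchy–Schwarz gives $\|YP_n\|\le\sqrt{Mn}$, so
$$\|P_{n'}GP_n\|\le\sqrt M(\sqrt n+\sqrt{n'}).$$
The same holds with the spins exchanged. The bound for $V$ follows from $P_{n'}[V,\nu]P_n=(n-n')P_{n'}VP_n$. ∎

**Proof of Theorem 2(a).** Suppose first that $\beta W\le\kappa/2$. We have $\|H\|\le WM$, and the fraction of configurations that fill $A$ is at most $(N/2M)^{2|A|}$. Hence
$$\langle P\rangle\le e^{2\beta WM}4^{-\kappa M}\le e^{-(\log4-1)\kappa M},$$
which implies (4).

Now let $\beta W>\kappa/2$. For $0\le\lambda\le1$ put
$$z_\lambda=\langle e^{-2\lambda\nu}\rangle,\qquad\rho_\lambda=\frac{e^{-\lambda\nu}\rho\,e^{-\lambda\nu}}{z_\lambda},\qquad\tilde\rho_\lambda=\frac{\rho^{1/2}e^{-2\lambda\nu}\rho^{1/2}}{z_\lambda}.$$
The two states have the same spectrum, and so the same entropy. Write $\langle\cdot\rangle_\lambda$ for averages in $\rho_\lambda$, and $\mathcal F$ for the free energy functional.

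Since $\tilde\rho_\lambda\le\rho/z_\lambda$, operator monotonicity of the logarithm gives
$$\mathcal F(\tilde\rho_\lambda)-\mathcal F(\rho)=T\operatorname{Tr}\tilde\rho_\lambda(\log\tilde\rho_\lambda-\log\rho)\le-T\log z_\lambda .$$
Because $[H,\rho]=0$ and $[K,\nu]=0$,
$$\operatorname{Tr}H(\rho_\lambda-\tilde\rho_\lambda)=U\sum_{n\ne n'}\big[1-\cosh\lambda(n-n')\big]\langle P_{n'}VP_n\rangle_\lambda .$$
Part (iii) of the Lemma and Cauchy–Schwarz now yield
$$\mathcal F(\rho_\lambda)-\mathcal F(\rho)\le-T\log z_\lambda+C\lambda^2|U|\sqrt{M\langle\nu\rangle_\lambda}.\tag{19}$$

Suppose that $\langle\nu\rangle_\lambda\le m$. By (17), $\langle\Gamma\rangle_\lambda\ge14W\sqrt{Mm}$. Conjugating $\rho_\lambda$ with $e^{-i\tau J}$ preserves its entropy. By part (ii), it changes the energy by at most
$$-\tau\langle\Gamma\rangle_\lambda+C\tau^2WM .$$
The best $\tau$ lowers the energy by at least $cWm$. Since $\rho$ minimizes $\mathcal F$, the left side of (19) is at least $cWm$.

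The last term of (19) is at most $C\lambda^2Wm$. So there is $\lambda_0=\lambda_0(\kappa)>0$ such that, for $\lambda\le\lambda_0$,
$$\langle\nu\rangle_\lambda\le m\quad\Longrightarrow\quad-\log z_\lambda\ge c\beta Wm\ge c'm .$$
If instead $\langle\nu\rangle_\lambda>m$ for all $\lambda\le\lambda_0$, then
$$-\log z_{\lambda_0}=2\int_0^{\lambda_0}\langle\nu\rangle_\lambda\,d\lambda\ge2\lambda_0m .$$
In either case (4) follows from $\langle P\rangle\le z_\lambda$. ∎

**Proof of Theorem 2(b).** Put
$$X=J/\sqrt M,\qquad g=(1+iX)^{-1},\qquad\dot X=i[H,X]=\Gamma/\sqrt M .$$
By part (ii) of the Lemma, $\|[X,\dot X]\|\le CW$. Duhamel's formula then gives
$$i[H,\sin tX]=t\cos(tX)\dot X+O(t^2W)$$
in operator norm. Use $\arctan x=\int_0^\infty e^{-t}t^{-1}\sin(tx)\,dt$ and $\|[g,\dot X]\|\le CW$ to obtain
$$i[H,\arctan X]=g^*\dot Xg+O(W).\tag{20}$$

If a function $f$ satisfies $|f(n)-f(n')|\le\ell\,|\sqrt n-\sqrt{n'}|$, part (iii) gives
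$$\|[X,f(\nu)]\|\le C\ell,\qquad\|[H,f(\nu)]\|\le C\ell\,|U|\sqrt M.\tag{21}$$
In particular, the cutoff $\chi=(1-\sqrt{\nu/m})_+$ satisfies $\|[H,\chi]\|\le CW$.

Stationarity of $\rho$ implies $\langle[H,\chi\arctan(X)\chi]\rangle=0$. With (20) this gives
$$\langle\chi g^*\dot Xg\chi\rangle\le CW .$$
Let $y=\|g\chi\|_\rho\le1$. Applying (17) to the unnormalized state $g\chi\rho\chi g^*$, I get
$$2\sqrt m\,y^2-y\,\|\nu^{1/2}g\chi\|_\rho\le C.\tag{22}$$

Take $f(\nu)=(\sqrt\nu-\sqrt m)_+$. Then $f(\nu)\chi=0$, and $\|[f(\nu),g]\|\le C$ by (21). Since $\sqrt\nu\le\sqrt m+f(\nu)$,
$$\|\nu^{1/2}g\chi\|_\rho\le\sqrt m\,y+C .$$
Thus (22) implies $y^2\le C/\sqrt m$.

Finally, $P=P\chi=P(1+iX)g\chi$, and $\|PX\|\le C$ by part (iii). Hence $\langle P\rangle\le Cy^2\le C/\sqrt m$, which is (5). ∎

**Sharpness.** Theorem 1 shows that the exponent in (4) has the correct order when $U$ is of order $M^{-1/2}$.

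The power $M^{-1/2}$ in (5) cannot be improved under the stated hypotheses. Take $\epsilon_k\equiv0$ and $N=2|A|\le M$, and let $\phi$ be the determinant that fills $A$. By part (iii), the integer valued operator $V$ has variance at most $CM$ in $\phi$. By Chebyshev's inequality, one of its eigenspaces carries a weight of at least $c/\sqrt M$. The normalized projection of $\phi$ on that space is an eigenstate with $\langle P\rangle\ge c/\sqrt M$.

Some restriction on the filling is also necessary in (5). At $N=M+|A|$, fill the whole spin-up band and the spin-down modes in $A$. This is an eigenstate with $\langle P\rangle=1$.

## 3. Conclusions

In an ideal gas with DOS proportional to $\epsilon^s$, the canonical condensate fraction is $(1-T/T_c)_+^{s+1}$, with $T_c=\mu/\log N$. Its onset is continuous in every dimension. The bimodal distribution found in Ref. [2] for $s<0$ does not signal a first order transition.

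With an on-site interaction, at or below half filling, the condensate exists exactly when $T\log M$ has a limit below the Fermi energy and $|U|\sqrt M$ has a finite limit. In that regime its law is (3), which describes a competition between thermal holes and holes created by scattering.

Any fixed nonzero coupling, however weak, removes the condensate from a large system at every temperature and in every eigenstate. Isolating a completely filled core therefore requires a coupling that decreases at least as fast as $N^{-1/2}$.

These statements concern the bare single particle levels, as in the original definition. They do not exclude a filled core of dressed quasiparticles. I have not treated interacting gases without a momentum cutoff, or Gibbs states above half filling with $|U|\sqrt M\to\infty$.
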